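\documentclass[10pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of uniqueness of QSDs]{A short proof of uniqueness of
quasi-stationary distributions for branching models with spatial structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subcritical branching process has infinitely many quasi-stationary
distributions (QSDs). Groisman, Rolla and Terra proved that only one is left
when the state also records the genealogy of the individuals, or their relative
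positions in a branching random walk. We give a short, self-contained proof of
both theorems. One identity for ratios of transition probabilities gives
existence by monotone convergence and uniqueness by a first moment bound. The
argument uses no spectral theory, and it removes the $Z\log Z$ condition from
the theorem on genealogies.
\end{abstract}

\maketitle

\section{Introduction}

A population that is certain to die out can still be in equilibrium
conditionally on being alive. Consider a Markov chain $(\xi_t)_{t\ge0}$ on
$\Lambda_0:=\Lambda\cup\{\emptyset\}$, where $\Lambda$ is countable and
$\emptyset$ is absorbing, and write $\PP^\mu$ for its law when the initial
distribution, or the initial state, is $\mu$. A probability measure $\mu$ on
$\Lambda$ is a \emph{quasi-stationary distribution} (QSD) if
\[
\PP^\mu(\xi_t=\xi\mid\xi_t\ne\emptyset)=\mu(\xi)
\qquad\text{for all $\xi\in\Lambda$ and $t>0$.}
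\]
We refer to~\cite{MV12} for background.

Yaglom~\cite{Yag47} obtained a QSD for the subcritical branching process as the
limit of its laws conditioned on survival. His moment assumption was removed
in~\cite{HSV67,Jof67}, and a probabilistic proof based on the conditioned family
tree is given in~\cite{Gei99}. The same process has infinitely many other
QSDs~\cite{SVJ66}. Under suitable moment conditions, this remains so when the
individuals move according to a uniformly ergodic Markov chain~\cite{HY24}.

The subcritical contact process modulo translations, on the other hand, has
exactly one QSD~\cite{AGR20}. Groisman, Rolla and Terra~\cite{GRT25} showed that
this does not require any interaction, by proving uniqueness for the two
branching models described below (see also~\cite[Chapter~3]{Ter24}). The purpose
of this paper is to give a simpler proof of their theorems.

\bigskip

The first model is the \emph{branching process with genealogy} (BPG). Let
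$\Sigma$ be the set of finite rooted trees, up to isomorphism, whose root is the
most recent common ancestor of the leaves. The leaves are the living
individuals, and a lone vertex counts as a leaf. Let $Z$ be a random variable
with values in $\{0,1,2,\dots\}$. Independently and at rate $1$, each living
individual dies and leaves a number of children distributed as $Z$, which are
attached to it as new vertices. The state $\zeta_t\in\Sigma$ is the smallest
subtree containing all individuals alive at time $t$, rooted at their most
recent common ancestor. If nobody is alive, then $\zeta_t=\emptyset$. This is
the tree produced by the pruning rules of~\cite{GRT25}. Allowing arbitrary
rooted trees as initial states creates no further QSDs, see
Remark~\ref{rem_root}.

\begin{theorem}\label{thm_BPG}
If $0<\EE[Z]<1$, then the BPG has exactly one QSD.
\end{theorem}

This is \cite[Theorem~1.2]{GRT25}, where it is also assumed that
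$\PP(Z\ge2)>0$ and $\EE[Z\log^+Z]<\infty$.

\bigskip

The second model is the \emph{branching random walk} (BRW) on $\mathbb{Z}^d$,
started from finitely many particles. Each particle dies at rate $1$, and at
rate $\lambda$ it places a child on a uniformly chosen neighboring site. Let
$\eta_t(x)$ be the number of particles at $x$ at time $t$, and let
$\langle\eta_t\rangle$ be the class of $\eta_t$ under translations of
$\mathbb{Z}^d$. The Markov chain $(\langle\eta_t\rangle)_{t\ge0}$ is the
\emph{BRW modulo translations}. The following is \cite[Theorem~1.3]{GRT25}.

\begin{theorem}\label{thm_BRW}
If $d\ge1$ and $0<\lambda<1$, then the BRW modulo translations has exactly one
QSD.
\end{theorem}

\bigskip

From now on $\xi_t$ stands for either $\zeta_t$ or $\langle\eta_t\rangle$, under
the hypotheses of the corresponding theorem. In both models there is just one
state with a single individual, which we call $\one$. Put
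\[
P_t(\xi',\xi):=\PP^{\xi'}(\xi_t=\xi),\qquad
q_t:=\PP^{\one}(\xi_t\ne\emptyset),\qquad
r_t(\xi):=\frac{P_t(\one,\xi)}{P_t(\one,\one)},
\]
for $\xi',\xi\in\Lambda$. The denominator is positive, since the chain may stay
at $\one$ up to time $t$.

A \emph{family} consists of an individual alive at time $0$, its \emph{founder},
together with all its descendants. Let $N_t$ be the number of families that
survive, that is, have a living member, at time $t$. Families evolve
independently, and the survival of each one depends on that family alone. Hence:
\begin{itemize}
\item[(B)] Given the initial configuration and the set of families that survive
at time $t$, these families are independent. Seen from its founder, each has the
law of the family of one individual conditioned to survive at time $t$.
\end{itemize}
Both existence and uniqueness will come from the following consequence of~(B).

\begin{prop}\label{prop_identity}
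For every probability measure $\mu$ on $\Lambda_0$, every $\xi\in\Lambda$ and
every $t\ge0$,
\begin{equation}\label{eq_identity}
\PP^\mu(\xi_t=\xi)
=\PP^\mu(\xi_t=\one)\,r_t(\xi)+\PP^\mu(\xi_t=\xi,\ N_t\ge2).
\end{equation}
\end{prop}

For existence, all we use about the last term is that it is non-negative.

\begin{prop}\label{prop_Yaglom}
As $t\to\infty$, the functions $r_t$ increase to a summable function $r$ on
$\Lambda$. Its normalization $\nu:=r/\sum_\xi r(\xi)$ is a QSD. Moreover, $\nu$
is the Yaglom limit: $\PP^{\xi'}(\xi_t=\xi\mid\xi_t\ne\emptyset)\to\nu(\xi)$ for
all $\xi',\xi\in\Lambda$.
\end{prop}

For uniqueness, let $\mu$ be any QSD. Dividing~\eqref{eq_identity} by
$\PP^\mu(\xi_t\ne\emptyset)$ gives
\begin{equation}\label{eq_error}
\mu(\xi)=\mu(\one)\,r_t(\xi)+\varepsilon_t(\xi),\qquad
\varepsilon_t(\xi):=\PP^\mu(\xi_t=\xi,\ N_t\ge2\mid\xi_t\ne\emptyset).
\end{equation}
If $\varepsilon_t(\xi)\to0$ for each fixed $\xi$, then $\mu$ is proportional to
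$r$, and so $\mu=\nu$. In each model we obtain this limit from Markov's
inequality.

\bigskip

The split between one and several surviving families is taken
from~\cite{GRT25}, and so is the observation that several families are unlikely
to fit in a configuration of bounded diameter. The use of the diameter goes back
to~\cite{AGR20}. For the size of a Galton--Watson process, monotonicity of $r_t$
is Papangelou's lemma~\cite{Pap68}, see also~\cite[Section~I.7]{AN72}. Our first
moment computations are instances of the standard many-to-one formula.

The simplification comes from combining these ideas through~\eqref{eq_identity}.
In~\cite{GRT25}, existence rests on Kingman's theory of $\alpha$-positive
semigroups and on $R$-positivity of the branching process, which is where the
$Z\log Z$ condition enters. Uniqueness rests on recurrence of an $h$-process,
used to show that a surviving family passes many times from size one to size
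two. The BRW requires in addition a count of the jumps along a distinguished
surviving line. We need none of these steps, and none of the results cited above
is used in our proofs.

Sections~\ref{sec_BPG} and~\ref{sec_BRW} deduce Theorems~\ref{thm_BPG}
and~\ref{thm_BRW} from the two propositions, which are proved in
Section~\ref{sec_Yaglom}.

\section{Uniqueness for the branching process with genealogy}\label{sec_BPG}

Write $m:=\EE[Z]$ and $p_0:=\PP(Z=0)$. Note that $p_0<1$, because $m>0$.

\begin{proof}[Proof of Theorem~\ref{thm_BPG}]
Consider a single family. Follow the founder, then its first child, then the
first child of that child, and so on. This line ends at rate $p_0$, so
\begin{equation}\label{eq_line}
q_t\ge e^{-p_0t}.
\end{equation}
The $j$th generation of the family has $m^j$ members on average, the founder
being generation $0$. Lifetimes are independent of offspring numbers, and a
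member of generation $j$ is alive at time $t$ when the rate-one clocks along its
ancestral line have rung exactly $j$ times. Therefore
\begin{equation}\label{eq_generation}
\EE^{\one}[\text{number of members of generation $j$ alive at time $t$}]
=m^j\,e^{-t}\frac{t^j}{j!}.
\end{equation}

Now let $\mu$ be a QSD, and fix a tree $\zeta\in\Sigma$ with $k$ edges. Suppose
that $\zeta_t=\zeta$ and $N_t\ge2$. The path joining two living individuals of
different families lies in $\zeta_t$ and passes through both founders. So every
surviving family has a living member of generation at most $k$. Applying~(B) and
Markov's inequality to one of these families, we get
\[
\varepsilon_t(\zeta)
\le\frac1{q_t}\sum_{j=0}^k e^{-t}\frac{(mt)^j}{j!}
\le e^{-(1-p_0)t}\sum_{j=0}^k\frac{t^j}{j!}
\xrightarrow[t\to\infty]{}0.
\]
By~\eqref{eq_error}, $\mu$ equals the QSD $\nu$ of
Proposition~\ref{prop_Yaglom}.
\end{proof}

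\begin{remark}\label{rem_root}
The rules in~\cite{GRT25} can also be applied to a finite rooted tree outside
$\Sigma$, that is, one whose root has exactly one child. Such a tree gains
vertices at each event until some individual dies childless. It is then pruned
into $\Sigma\cup\{\emptyset\}$, which the process never leaves. No QSD $\mu$
charges these trees. Otherwise, let $\zeta\notin\Sigma$ have the fewest vertices
subject to $\mu(\zeta)>0$. Under $\PP^\mu$, the event $\zeta_t=\zeta$ requires
that $\zeta_0=\zeta$ and that no clock has rung. Using~\eqref{eq_line},
\[
\mu(\zeta)e^{-t}\ge\PP^\mu(\zeta_t=\zeta)
=\mu(\zeta)\,\PP^\mu(\zeta_t\ne\emptyset)\ge\mu(\zeta)e^{-p_0t},
\]
which contradicts $p_0<1$.
\end{remark}

\section{Uniqueness for branching random walks}\label{sec_BRW}

We run the BRW on $\mathbb{Z}^d$ from any representative of its initial class.
Let $(S_t)_{t\ge0}$ be a simple symmetric random walk started at the origin and
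jumping at rate $\lambda$. By the central limit theorem,
$a_t:=\max_x\PP(S_t=x)$ tends to $0$.

\begin{proof}[Proof of Theorem~\ref{thm_BRW}]
Consider a single family, founded at the origin. Its size is a linear
birth-and-death process, whose backward equation reads
$q_t'=-q_t+\lambda q_t(1-q_t)$, with $q_0=1$. Thus
\[
q_t=\frac{1-\lambda}{e^{(1-\lambda)t}-\lambda}
\ge(1-\lambda)\,e^{-(1-\lambda)t}.
\]
Lines of descent with births at times $s_1<\dots<s_j$ in $[0,t]$ have intensity
$\lambda^j\,ds_1\cdots ds_j$. Such a line escapes death up to time $t$ with
probability $e^{-t}$, and it makes $j$ steps of a simple random walk. If
$w_j$ is the law of the sum of these steps, then
\begin{equation}\label{eq_mean}
\EE[\eta_t(x)]=\sum_{j\ge0}e^{-t}\frac{(\lambda t)^j}{j!}\,w_j(x)
=e^{-(1-\lambda)t}\,\PP(S_t=x).
\end{equation}
By Markov's inequality, a family conditioned to survive at time $t$ therefore
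occupies any given site at that time with probability at most
$a_t/(1-\lambda)$, wherever it was founded.

Now let $\mu$ be a QSD, and fix a state $\xi$ whose set of occupied sites has
diameter $k$ in the supremum norm. Condition on the initial configuration and on
the set of surviving families, and suppose that $N_t\ge2$. Reveal one of these
families, and choose a site $y$ that it occupies at time $t$. For
$\langle\eta_t\rangle=\xi$ to hold, a second surviving family must occupy one of
the $(2k+1)^d$ sites within distance $k$ of $y$. By~(B), the second family is
independent of $y$, so
\[
\varepsilon_t(\xi)\le\frac{(2k+1)^d\,a_t}{1-\lambda}
\xrightarrow[t\to\infty]{}0.
\]
By~\eqref{eq_error}, $\mu$ equals the QSD $\nu$ of
Proposition~\ref{prop_Yaglom}.
\end{proof}

\section{Monotone ratios and the Yaglom limit}\label{sec_Yaglom}

It remains to prove the two propositions. The proofs are the same for both
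models.

\begin{proof}[Proof of Proposition~\ref{prop_identity}]
When $N_t=1$, the state $\xi_t$ is the one that the surviving family would have
produced on its own. Indeed, in the BPG the subtree spanned by the living
individuals lies inside that family, and in the BRW the position of the founder
only affects $\eta_t$ by a translation. So~(B) gives
\[
\PP^\mu(\xi_t=\xi,\ N_t=1)=c\,P_t(\one,\xi),
\]
where $c=\PP^\mu(N_t=1)/q_t$ does not depend on $\xi$. Since $\xi_t=\one$ forces
$N_t=1$, the choice $\xi=\one$ shows that
$c=\PP^\mu(\xi_t=\one)/P_t(\one,\one)$. This proves~\eqref{eq_identity}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_Yaglom}]
In~\eqref{eq_identity}, take for $\mu$ the law of $\xi_s$ under $\PP^{\one}$ and
drop the last term. This gives
$P_{s+t}(\one,\xi)\ge P_{s+t}(\one,\one)\,r_t(\xi)$, that is, $r_{s+t}\ge r_t$.
Hence $r_t$ increases to a limit $r$, and by monotone convergence
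\[
R_t:=\sum_{\xi}r_t(\xi)=\frac{q_t}{P_t(\one,\one)}
\quad\text{increases to}\quad
R:=\sum_\xi r(\xi)\in[1,\infty].
\]

We claim that $R<\infty$. Let $(\kappa,\alpha)$ be $(p_0,1-m)$ for the BPG and
$(1,1-\lambda)$ for the BRW. Summing~\eqref{eq_generation} over $j$,
or~\eqref{eq_mean} over $x$, shows that a family has mean size $e^{-\alpha t}$
at time $t$. So $q_t\le e^{-\alpha t}$. Absorption happens only from $\one$, at
rate $\kappa$, so the forward equation gives
$q_t'=-\kappa P_t(\one,\one)=-\kappa q_t/R_t$. Therefore
\[
\alpha\le-\frac{\log q_t}{t}=\frac1t\int_0^t\frac{\kappa}{R_s}\,ds
\xrightarrow[t\to\infty]{}\frac{\kappa}{R},
\]
and $R\le\kappa/\alpha$, as claimed.

By the Chapman--Kolmogorov equation, the row vector $r_tP_s$ is proportional to
$r_{t+s}$. As $r_{t+s}(\one)=1$, this means that
$r_tP_s=(r_tP_s)(\one)\,r_{t+s}$. Letting $t\to\infty$, monotone convergence
yields
\[
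rP_s=(rP_s)(\one)\,r.
\]
The constant lies between $P_s(\one,\one)>0$ and $R$. Thus, for $\nu=r/R$, the
measure $\nu P_s$ is a positive multiple of $\nu$ for every $s$, which says that
$\nu$ is a QSD.

Finally, start from a state with $n$ individuals. Then $N_t$ is binomial with
parameters $n$ and $q_t\to0$, so $\PP(N_t=1\mid N_t\ge1)\to1$. Given $N_t=1$,
the law of $\xi_t$ is $r_t/R_t$ by the previous proof, and this converges
to~$\nu$.
\end{proof}

\end{document}
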